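\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\HH{{\mathcal H}}
\def\gfr{{\mathfrak g}}
\def\kk{{\mathfrak k}}
\def\pp{{\mathfrak p}}
\def\zz{{\mathfrak z}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Sturm's formula in arbitrary genus]{Sturm's formula and phantom projections in arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every genus $m$ and every scalar weight $\kappa\geq m+2$, Sturm's operator is shown to be the holomorphic projection on square integrable automorphic forms.
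For weight $m+1$ we give a criterion for phantom terms and find new ones in each genus $m\geq 3$.
The Poincar\'e series of weight $\kappa>m$ can be continued in $L^2$ up to their critical point if $\kappa\geq (3m-1)/2$, and this bound is sharp.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
Let $\HH=G/K$ be the Siegel halfspace of $G=\Sp_m(\RR)$, and let $\Gamma\subset\Sp_m(\ZZ)$ be of finite index.
For an integer $\kappa>m$ there is a holomorphic discrete series representation of $G$ with lowest $K$-type $(\kappa,\dots,\kappa)$.
Its part in the Hilbert space $L^2_\kappa(\Gamma\backslash\HH)$ of functions of weight $\kappa$ is the space $[\Gamma,\kappa]_0$ of holomorphic cuspforms.
One wants to compute the orthogonal projection
\begin{equation*}
 \pr\::\:L^2_\kappa(\Gamma\backslash\HH)\longrightarrow[\Gamma,\kappa]_0
\end{equation*}
from the Fourier expansion $F(X+iY)=\sum_TA(T,Y)e(TX)$, where $e(X)=\exp(2\pi i\trace X)$.
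Put $d=\frac{m+1}{2}$ and $d^\times Y=\det(Y)^{-d}dY$, and let $\Gamma_m(s)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(s-\frac j2)$. For $T>0$ and large $\re s$ consider
\begin{equation*}
 a_F(T,s)\:=\:\frac{1}{\Gamma_m(\kappa+s-d)}\int_{Y>0}A(T,Y)e^{-2\pi\trace(TY)}\det(4\pi TY)^{\kappa+s-d}\,d^\times Y\:.
\end{equation*}
Sturm's operator assigns to $F$ the formal series
\begin{equation*}
 S(F)\:=\:\sum_{T>0}\:\lim_{s\downarrow 0}a_F(T,s)\:e(TZ)\:,
\end{equation*}
the limit being taken after meromorphic continuation in $s$. If the integral converges absolutely at $s=0$, the limit is its value there.
\medskip

In genus one $S=\pr$ holds by Sturm~\cite{sturm} for $\kappa>2$ and by Gross and Zagier~\cite{gz} for $\kappa=2$.
In higher genus it is known for $\kappa>2m$ (see~\cite{cp}), and for $(m,\kappa)=(2,4)$ by Maurischat~\cite{holproj}.
Maurischat and Weissauer~\cite{phantom} discovered that it fails for $(m,\kappa)=(2,3)$. There $S$ does not annihilate the Maass derivatives $\Delta_+^{[2]}(h)$ of cuspforms of weight one, and they call the outcome a phantom term.
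Maurischat~\cite{scalar} then showed for all $m\geq2$ that $S$ annihilates $\Delta_+^{[m]}(h)$, for $0\neq h\in[\Gamma,\kappa-2]_0$, if $\kappa\geq m+2$ but not if $\kappa=m+1$.
She asked whether $S$ differs from $\pr$ for the weights $\kappa=m+2,\dots,2m$, and whether these derivatives are the only source of phantom terms for $\kappa=m+1$.
Our main result concerns the first question.

\begin{thm}\label{main}
 Let $\kappa\geq m+2$, and let $F$ be a square integrable automorphic form of weight $\kappa$.
 Then $a_F(T,s)$ is meromorphic on $\CC$ and holomorphic at $s=0$, and $S(F)=\pr(F)$.
\end{thm}

These forms are dense in the discrete spectrum. For arbitrary $F\in L^2_\kappa(\Gamma\backslash\HH)$ one needs the Poincar\'e series
\begin{equation*}
 p_T(Z,s)\:=\:\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}e(T\gamma Z)\det(\im\gamma Z)^s\,J_\kappa(\gamma,Z)^{-1}\:.
\end{equation*}
Here $\Gamma_\infty$ is the group of translations in $\Gamma$ and $J_\kappa$ is the factor of automorphy. At the critical point $s=0$ they converge absolutely only for $\kappa>2m$.

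\begin{thm}\label{poincare}
 Let $\kappa\geq m+1$.
 \begin{enumerate}
  \item[(a)] If $2\kappa\geq 3m-1$, then $s\mapsto p_T(\cdot,s)\in L^2_\kappa(\Gamma\backslash\HH)$ extends holomorphically to $\re s>0$ and has an $L^2$-limit $p_T$ for $s\downarrow0$.
  If also $\kappa\geq m+2$, then $p_T\in[\Gamma,\kappa]_0$, and $S=\pr$ on all of $L^2_\kappa(\Gamma\backslash\HH)$.
  \item[(b)] If $2\kappa<3m-1$ and $\Gamma$ is a principal congruence group of level $N\geq3$, then for no $T$ does such an extension exist. For some $F\in L^2_\kappa(\Gamma\backslash\HH)$ the function $a_F(T,s)$ has no holomorphic extension to $\re s>0$.
 \end{enumerate}
\end{thm}

The second question has a negative answer in every genus $m\geq3$.

\begin{thm}\label{phantoms}
 Let $\kappa=m+1$ and $m\geq3$.
 \begin{enumerate}
  \item[(a)] For suitable $\Gamma$ there is a square integrable automorphic form $F$ with $S(F)\neq0$ which is orthogonal to $[\Gamma,m+1]_0$ and to all square integrable forms in $\Delta_+^{[m]}[\Gamma,m-1]$.
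  \item[(b)] For $m=3$ and every $\Gamma$ there is a decomposition
  \begin{equation*}
   p_T\:=\:f_T\:+\:\Delta_+^{[3]}(h_T)\:+\:\Delta_+^{[2]}(g_T)_{\rm sc}
  \end{equation*}
  with square integrable holomorphic forms $f_T$, $h_T$, $g_T$ of the weights $(4,4,4)$, $(2,2,2)$, $(4,2,2)$. The subscript denotes the component of scalar weight. The last term is nonzero for suitable $\Gamma$ and $T$.
 \end{enumerate}
\end{thm}

On a form with infinitesimal character $\Lambda$, Sturm's integral is a multiple of a quotient of Gamma functions (Proposition~\ref{gammaformula}). Such quotients are familiar from the Berezin transform (\cite{uu}, \cite{zhang}). For $m=2$ their recursion in $s$ is the equation for the Casimir operator $D_+(u)$ in \cite{holproj} and \cite{phantom}, and we follow these papers in using it to continue the Poincar\'e series.
The order of the quotient at $s=0$ depends on how many of the $\pm\Lambda_j$ lie in $\kappa-m+2\ZZ_{\geq0}$.
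In genus two the relevant representations are read off from the unitary dual in~\cite{phantom}. We bound this number directly (Theorem~\ref{count}) by tensoring repeatedly with the standard representation and following the signs of the invariant Hermitian forms.
These forms were used by Ciubotaru and Trapa~\cite{ct} to construct unitary modules of Hecke algebras, and Lemma~\ref{resolvent} is a variant of the formula of Perelomov and Popov~\cite{pp}.

We do not treat Sturm's operator for vector valued weights, for which see~\cite{vector}. For $\kappa=m+1$ and $m\geq4$ we obtain a criterion for phantom terms (Proposition~\ref{criterion}), but no list of the representations satisfying it.

\section{Notation and Gamma factors}
Throughout $\kappa>m$ is an integer and $u=\kappa-m$. A prime denotes the transpose. Let $\gfr=\kk\oplus\pp_+\oplus\pp_-$ be the complexified Lie algebra of $G$, and let $\zz$ be the center of $\mathfrak U(\gfr)$.
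We label $K$-types by highest weights $\tau=(\tau_1\geq\dots\geq\tau_m)$ such that functions of weight $k$ on $\HH$ lift to functions of type $\chi_k=(k,\dots,k)$ on $G$. Then $\pp_+$ has type $(2,0,\dots,0)$, and $\pp_-$ annihilates holomorphic forms.
The Maass operators $\Delta_\pm^{[\mu]}$ are those of \cite[5.1]{phantom}. They come from the minors of size $\mu$ in $\mathfrak U(\pp_\pm)$.

Infinitesimal characters are vectors $\Lambda\in\CC^m$ up to permutations and signs. A holomorphic form of weight $(k_1,\dots,k_m)$ has $\Lambda=(k_1-1,\dots,k_m-m)$. Put $\Lambda^\kappa=(\kappa-1,\dots,\kappa-m)$.
An \emph{eigenform} is an automorphic form which has an infinitesimal character. Define
\begin{equation*}
 q(\zeta)\:=\:q_\Lambda(\zeta)\:=\:\prod_{j=1}^m(\zeta^2-\Lambda_j^2)\:.
\end{equation*}
Zeros of $q$ are counted with multiplicity. Let $M(z)$ be the order of $q$ at $z$, and let
\begin{equation*}
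 N_z(\Lambda)\:=\:\sum_{i\geq0}M(z+2i)\:.
\end{equation*}

Write $Y=n\diag(y_1,\dots,y_m)n'$ with $n$ upper triangular unipotent. The function
\begin{equation*}
 y^{\Lambda,k}\:=\:\prod_{j}y_j^{(\Lambda_j+m+1-j-k)/2}
\end{equation*}
of weight $k$ lifts to the vector of type $\chi_k$ in the principal series $I(\Lambda,k)$. This series is induced from the Borel subgroup with parameter $\Lambda$, the group $M_B\cong\{\pm1\}^m$ acting by $\chi_k$.
We use three known facts.

(F1) The invariant differential operators on functions of weight $k$ form a commutative algebra, onto which $\zz$ maps surjectively. There is a unique irreducible $(\gfr,K)$-module $L(\Lambda,k)$ with infinitesimal character $\Lambda$ containing $\chi_k$. It contains $\chi_k$ once and is a subquotient of $I(\Lambda,k)$. See \cite{shimura} and \cite{zhu}.

(F2) If $q_\Lambda(k-1)\neq0$, then $L(\Lambda,k)\cong L(\Lambda,k-2)$. Indeed $\det(Y)\det(\partial_Y)$ multiplies $\prod y_j^{\nu_j}$ by $\prod(\nu_j+\frac{j-1}2)$ (\cite[VII.1]{fk}). So $\Delta_+^{[m]}\Delta_-^{[m]}$ acts on $y^{\Lambda,k}$ by a nonzero multiple of $\prod(\Lambda_j-k+1)(\Lambda_j+k-1)$.

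(F3) Let $a$ be an integer with $a>|\re\Lambda_j|$ for all $j$. Then $L(\Lambda,a)$ is unitary in genus $m$ if and only if $L((a,\Lambda),a+1)$ is unitary in genus $m+1$.
To see this, induce $\CC_{a-m-1}\otimes L(\Lambda,a)$ cohomologically from $U(1)\times\Sp_m(\RR)$. The hypothesis is that of the good range. So the result is irreducible with infinitesimal character $(a,\Lambda)$, and it is unitary exactly if the inducing module is (\cite[Theorems 1.2, 1.3]{vogan}). It contains the bottom layer $K$-type $(a-m-1,a,\dots,a)+(m+2,1,\dots,1)=\chi_{a+1}$ (\cite[V.6]{kv}).
\medskip

The Gamma factor of $\Lambda$ for weight $\kappa$ is
\begin{equation*}
 \beta(s,\Lambda)\:=\:\prod_{j=1}^m\frac{\Gamma(s+\frac{u+\Lambda_j}2)\,\Gamma(s+\frac{u-\Lambda_j}2)}{\Gamma(s+\frac{u+\Lambda^\kappa_j}2)\,\Gamma(s+\frac{u-\Lambda^\kappa_j}2)}\:.
\end{equation*}
It tends to $1$ for $s\to+\infty$. As $N_u(\Lambda^\kappa)=\lceil m/2\rceil$, we have
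\begin{equation}\label{order}
 \operatorname{ord}_{s=0}\beta(s,\Lambda)\:=\:\lceil m/2\rceil-N_u(\Lambda)\:.
\end{equation}

\begin{prop}\label{gammaformula}
 For an eigenform $F$ of weight $\kappa$ with infinitesimal character $\Lambda$,
 \begin{equation*}
  a_F(T,s)\:=\:c_F(T)\,\beta(s,\Lambda)\:,\qquad c_F(T)=\lim_{s\to+\infty}a_F(T,s)\:.
 \end{equation*}
\end{prop}

For large real $s$ we use the Hermitian integral operator
\begin{equation*}
 B_sF(Z)=C(s)\int_\HH\det\Bigl(\frac{Z-\bar Z_1}{i}\Bigr)^{-\kappa}\frac{\det(YY_1)^s}{|\det(Z-\bar Z_1)|^{2s}}F(Z_1)\det(Y_1)^\kappa\,dv_{Z_1}\:,
\end{equation*}
where $dv$ is the invariant measure. On $G$ it is the convolution with a function which is $O(\|g\|^{-2s})$.
For $\re W>0$ we have $\Gamma_m(\alpha)\det(W)^{-\alpha}=\int_{R>0}e^{-\trace(RW)}\det(R)^\alpha d^\times R$.
Apply this to $W=(Z-\bar Z_1)/i$ with $\alpha=\kappa+s$, and to $\bar W$ with $\alpha=s$. For a suitable choice of $C(s)>0$ and all $T\geq0$, Parseval's formula gives
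\begin{multline}\label{fourier}
 B_s\bigl(g(Y)e(TX)\bigr)=\frac{(4\pi)^{m(\kappa+2s-d)}e(TX)\det(Y)^s}{\Gamma_m(s)\Gamma_m(\kappa+s-d)}\iint_{R,Y_1>0}g(Y_1)\det(R)^s\\
 \times\det\bigl((R+T)Y_1\bigr)^{\kappa+s-d}e^{-2\pi\trace((2R+T)(Y+Y_1))}\,d^\times R\,d^\times Y_1\:.
\end{multline}
For fixed $T>0$ put
\begin{equation*}
 \phi_s(Z)\:=\:e(TZ)\det(4\pi TY)^s/\,\Gamma_m(\kappa+s-d)\:.
\end{equation*}
For bounded $X$ the lift of $\phi_s$ is $O(\|g\|^{-r})$, with $r$ as large as we like if $\re s$ is large. This justifies all changes in the order of integration in this section.

\begin{lem}\label{berezin}
 Let $s$ and $t$ be large and real.
 \begin{enumerate}
  \item[(a)] $B_sF=\beta(s,\Lambda)F$ for each $F$ of weight $\kappa$ with moderate growth and infinitesimal character $\Lambda$. The bound for $s$ depends only on $\re\Lambda$ and the exponent of growth.
  \item[(b)] $B_s\phi_t=B_t\phi_s$.
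 \end{enumerate}
\end{lem}
\begin{proof}[Proof of Lemma~\ref{berezin}]
 (a) Averaging a left translate of $F$ over $K$ against $\chi_\kappa$ gives a multiple of the spherical function of type $\chi_\kappa$, which by (F1) depends only on $\Lambda$. So $B_s$ acts on $F$ by a scalar depending only on $s$ and $\Lambda$ (Selberg's principle). We compute it from (\ref{fourier}) for $g=y^{\Lambda,\kappa}$, $T=0$ and $Y=E_m$. With $\nu_j=s+\frac{\kappa+\Lambda_j-j}2$ it equals
 \begin{equation*}
  \frac1{\Gamma_m(s)\Gamma_m(\kappa+s-d)}\iint e^{-\trace(R+RY)}\prod_jy_j^{\nu_j}\,\det(R)^{\kappa+2s-d}\,d^\times Y\,d^\times R\:.
 \end{equation*}
 Write $R=n'\diag(r_1,\dots,r_m)n$ with $n$ upper triangular unipotent. By Gindikin's formula (\cite[VII.1]{fk}) the inner integral is $\pi^{m(m-1)/4}\prod\Gamma(\nu_j-\frac{m-j}2)r_j^{-\nu_j}$. The outer one then contributes $\pi^{m(m-1)/4}\prod\Gamma(\kappa+2s-d-\nu_j-\frac{j-1}2)$. The arguments of these Gamma functions are $s+\frac{u\pm\Lambda_j}2$, so we obtain $\beta(s,\Lambda)$.

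 (b) Integration over $Y_1$ in (\ref{fourier}) shows that $B_s\phi_t$ is the product of
 \begin{equation*}
  e(TZ)\,\frac{\Gamma_m(\kappa+s+t-d)}{\Gamma_m(\kappa+s-d)\Gamma_m(\kappa+t-d)}
 \end{equation*}
 and
 \begin{equation*}
  \frac1{\Gamma_m(s)}\int e^{-4\pi\trace(RY)}\det(4\pi RY)^s\det(E_m+T^{-1}R)^{-t}\,d^\times R\:.
 \end{equation*}
 Let $Q=(4\pi T^{1/2}YT^{1/2})^{-1/2}$, substitute $R=T^{1/2}QR_1QT^{1/2}$, and write $\det(E_m+QR_1Q)^{-t}$ as a Gamma integral. The second factor becomes
 \begin{equation*}
  \frac1{\Gamma_m(s)\Gamma_m(t)}\iint e^{-\trace(R_1+R_2+QR_1QR_2)}\det(R_1)^s\det(R_2)^t\,d^\times R_1\,d^\times R_2\:.
 \end{equation*}
 So both factors are symmetric in $s$ and $t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gammaformula}]
 For large real $s$, the value $a_F(T,s)$ is a fixed multiple of the Petersson pairing of $F$ with $\phi_s$ over $\Gamma_\infty\backslash\HH$. Pair $F$ with both sides of Lemma~\ref{berezin}(b) and move the operators onto $F$. This gives $\beta(s,\Lambda)a_F(T,t)=\beta(t,\Lambda)a_F(T,s)$. So $a_F(T,s)/\beta(s,\Lambda)$ is constant.
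\end{proof}

\section{On the unitary spectrum of scalar weight}

\begin{thm}\label{count}
 Let $u=\kappa-m\geq2$, and let $L(\Lambda,\kappa)$ be unitary. Then either $\Lambda=\Lambda^\kappa$ or $N_u(\Lambda)<\lceil m/2\rceil$.
\end{thm}

We prepare the proof by six lemmas. The standard representation $V=\CC^m\otimes\CC^2$ splits under $K$ into $V_\pm=\CC^m\otimes(1,\pm i)'$, of types $(1,0,\dots,0)$ and $(0,\dots,0,-1)$. The Hermitian form $\|\eta_+\|^2-\|\eta_-\|^2$ on $V$ is $G$-invariant.
Let $X_a$ and $X^a$ be dual bases of $\gfr$ for the form $\frac12\trace(XY)$. Then the Casimir element $C=\sum X_aX^a$ has eigenvalue $\sum_j(\Lambda_j^2-j^2)$ for the infinitesimal character $\Lambda$.
For an admissible $(\gfr,K)$-module $\pi$ define the endomorphism
\begin{equation*}
 \Omega\:=\:m+\sum_aX_a\otimes X^a
\end{equation*}
of the module $\pi\otimes V$. As $C=2m+1$ on $V$, we have
\begin{equation}\label{casimir}
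 C_{\pi\otimes V}\:=\:C_\pi\otimes1+1+2\Omega\:.
\end{equation}
Split $\Omega=\Omega_\kk+\Omega_\pp$ by the Cartan decomposition, counting the constant $m$ to $\Omega_\kk$. Then $\Omega_\pp$ interchanges $\pi\otimes V_+$ and $\pi\otimes V_-$.
The Casimir element of $K$ acts on the type $\tau$ by $\sum\tau_i(\tau_i+m+1-2i)$. Therefore
\begin{equation}\label{omegak}
 \Omega_\kk\:=\:\begin{cases}\tau_i+m-i&\textrm{on }(\pi_{\tau-e_i}\otimes V_+)_\tau\:,\\ -\tau_i+i-1&\textrm{on }(\pi_{\tau+e_i}\otimes V_-)_\tau\:,\end{cases}
\end{equation}
where subscripts denote isotypical components. The sum of these spaces is $(\pi\otimes V)_\tau$.

An invariant Hermitian form on $\pi$ gives an invariant form $\langle\cdot,\cdot\rangle$ on $\pi\otimes V$, for which $\Omega$ is symmetric. Suppose the form is positive definite on all $\pi_{\tau\pm e_i}$. Using the positive form of $V$ we then get a scalar product $(\cdot,\cdot)$ on $(\pi\otimes V)_\tau$, and $\langle w,w\rangle=\|w_+\|^2-\|w_-\|^2$ for the components $w_\pm\in\pi\otimes V_\pm$ of $w$. For $(\cdot,\cdot)$ the operator $\Omega_\kk$ is symmetric and $\Omega_\pp$ is skew, so
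\begin{equation}\label{energy}
 \re(\Omega w,w)\:=\:(\Omega_\kk w,w)\:.
\end{equation}

\begin{lem}\label{resolvent}
 Let $v\in L(\Lambda,k)$ be of type $\chi_k$, and let $\eta\in V_\pm$. The component of $(\zeta-\Omega)^{-1}(v\otimes\eta)$ in $v\otimes V_\pm$ is $R_\pm(\zeta)\,v\otimes\eta$, where
 \begin{equation*}
  R_\pm(\zeta)\:=\:\frac{\zeta+1\pm k}{m(2\zeta+1)}\Bigl(\frac{q(\zeta+1)}{q(\zeta)}-1\Bigr)\:.
 \end{equation*}
\end{lem}
\begin{proof}[Proof of Lemma~\ref{resolvent}]
 We may compute in $I=I(\Lambda,k)$ and assume $v(1)=1$. We treat $V_+$. For $V_-$ replace $i$ by $-i$ and $k$ by $-k$.
 Let $\Phi:\chi_k\otimes V_+\to I\otimes V$ be $K$-equivariant. Evaluation at $1\in G$ turns $\Phi$ into a map $A:V_+\to V$ commuting with $M_B$. So $A$ sends $e_j\otimes(1,i)'$ to a vector $e_j\otimes(a_j,ib_j)'$.
 The trace of $\Phi$ over $V_+$ is a vector of type $\chi_k$ in $I$ with value $\frac12\sum(a_j+b_j)$ at $1$. Hence the component of $\Phi(\eta)$ in $v\otimes V_+$ is $\frac1{2m}\sum(a_j+b_j)\,v\otimes\eta$.

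 Let $H_j$ be the standard basis of the diagonal Cartan subalgebra. Let $X_\alpha$ be real root vectors for the positive roots with $\frac12\trace(X_\alpha X_\alpha')=1$, and put $Z_\alpha=X_\alpha-X_\alpha'\in\kk$. For $f\in I$ we have $(X_\alpha f)(1)=0$ and $(H_jf)(1)=(\Lambda_j+m+1-j)f(1)$. By equivariance, $\Omega\Phi$ thus corresponds to
 \begin{equation*}
  mA+\sum_j(\Lambda_j+m+1-j)H_jA-\sum_{\alpha>0}X_\alpha\bigl(\chi_k(Z_\alpha)A+AZ_\alpha-Z_\alpha A\bigr)\:.
 \end{equation*}
 The first sum contributes $(\Lambda_j+m+1-j)(a_j,-b_j)$ to the $j$-th pair of coordinates. Including the minus sign, the roots contribute
 \begin{align*}
  2e_j&:\ (2(k+1)b_j-2a_j,\,0)\:,& e_j+e_l\ (l\neq j)&:\ (b_l-a_j,\,0)\:,\\
  e_j-e_l\ (l>j)&:\ (a_l-a_j,\,0)\:,& e_l-e_j\ (l<j)&:\ (0,\,b_l-b_j)\:.
 \end{align*}
 So the equation $(\zeta-\Omega)\Phi(\eta)=v\otimes\eta$ gives
 \begin{equation*}
  (\zeta+\Lambda_j)b_j=Q_{j-1}\:,\qquad(\zeta-\Lambda_j)a_j=P_j+(2k+1)b_j\:,
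 \end{equation*}
 where $Q_j=1+\sum_{l\leq j}b_l$ and $P_j=Q_m+\sum_{l>j}a_l$. With $t=\frac{2k+1}{2\zeta+1}$ it follows that
 \begin{equation*}
  Q_j=\frac{\zeta+1+\Lambda_j}{\zeta+\Lambda_j}\,Q_{j-1}\:,\qquad P_{j-1}+tQ_{j-1}=\frac{\zeta+1-\Lambda_j}{\zeta-\Lambda_j}\,(P_j+tQ_j)\:.
 \end{equation*}
 Hence $P_0+t=(1+t)q(\zeta+1)/q(\zeta)$. As $P_0-1=\sum(a_j+b_j)$, this is the claim.
\end{proof}

\begin{lem}\label{size}
 Let $L(\Lambda,k)$ be unitary, and put $\sigma=\max(k-1,m-k)$.
 \begin{enumerate}
  \item[(a)] For $\re\zeta>\sigma$ we have $|R_-(\zeta)|\leq(\re\zeta-\sigma)^{-1}$. All $j$ satisfy $|\re\Lambda_j|\leq\sigma$.
  \item[(b)] If $R_-$ has a pole on the line $\re\zeta=\sigma$, then $\sigma=m-k$. If it has a pole at $\sigma$ itself, then $\pp_-v=0$.
 \end{enumerate}
\end{lem}
\begin{proof}[Proof of Lemma~\ref{size}]
 Take $\tau=(k,\dots,k,k-1)$. The type $\chi_k\otimes\bigwedge^2V_-$ has no vector on which $M_B$ acts by $\chi_k$, so it does not occur in $I(\Lambda,k)$. By (\ref{omegak}), on the $\tau$-component $\Omega_\kk$ equals $k-1$ on the $V_+$-part, $m-k$ on $v\otimes V_-$, and $-k$ on the rest of the $V_-$-part.
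 So (\ref{energy}) gives $\|(\zeta-\Omega)^{-1}\|\leq(\re\zeta-\sigma)^{-1}$ there. If a zero of $q$ of maximal real part were in $\re\zeta>\sigma$, it would be a pole of $R_-$. This proves (a).

 By the same bound a pole $\lambda$ of the resolvent on $\re\zeta=\sigma$ is simple. If $\lambda$ is a pole of $R_-$, the residue $w$ of $(\zeta-\Omega)^{-1}(v\otimes\eta)$ satisfies $\Omega w=\lambda w$ and has a nonzero component in $v\otimes V_-$. Now (\ref{energy}) forces $\Omega_\kk w=\sigma w$. So $\sigma=m-k$ and $w_-\in v\otimes V_-$.
 If $\lambda=\sigma$, then $\Omega_\pp w=0$, hence $\Omega_\pp w_-=0$. By $K$-equivariance $\Omega_\pp$ vanishes on $v\otimes V_-$, which means $\pp_-v=0$.
\end{proof}

\begin{lem}\label{definite}
 Let $\pi$ carry an invariant Hermitian form which is positive definite on all $\pi_{\tau\pm e_i}$. Let $z$ be real with $\tau_m+z>\max(0,\tau_1-z)$. Then $\langle\cdot,\cdot\rangle$ is negative definite on $\ker(\Omega+z)_\tau$.
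\end{lem}
\begin{proof}[Proof of Lemma~\ref{definite}]
 For $w\neq0$ in this kernel, (\ref{omegak}) and (\ref{energy}) give $-z\|w\|^2\geq\tau_m\|w_+\|^2-\tau_1\|w_-\|^2$. So $(\tau_m+z)\|w_+\|^2\leq(\tau_1-z)\|w_-\|^2$, and $\|w_+\|<\|w_-\|$ follows.
\end{proof}

Fix $k\geq1$. Call a module \emph{$r$-positive} if it has an invariant Hermitian form which is positive definite on all $K$-types $\tau$ with $\max_i|\tau_i-k|\leq r$. If $L(\Lambda,k)$ is $r$-positive, it is Hermitian, so $q$ has real coefficients. Put
\begin{equation*}
 D(z)\:=\:M(z)-M(z-1)\:.
\end{equation*}

\begin{lem}\label{levelone}
 Let $L(\Lambda,k)$ be $2$-positive, and let $1\leq z\leq k$ be an integer with $D(z)>0$. Then $-z$ is an eigenvalue of $\Omega$, we have $D(z)=1$, and $q$ has an odd number of zeros in the interval $(z-1,z]$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{levelone}]
 By Lemma~\ref{resolvent}, $R_+$ has a pole of order $D(z)$ at $-z$. So $-z$ is an eigenvalue on the component of type $\tau=(k+1,k,\dots,k)$. The eigenspace is negative definite by Lemma~\ref{definite}. So it has an $\Omega$-stable orthogonal complement in this component, on which $\Omega+z$ is invertible.
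 For unit vectors $v$ and $\eta\in V_+$ we have $R_+(\zeta)=\langle(\zeta-\Omega)^{-1}v\otimes\eta,v\otimes\eta\rangle$. Hence the pole is simple with negative residue.
 The factor $\frac{\zeta+1+k}{2\zeta+1}$ is negative at $-z$, and $q$ is even. Taking $\zeta=-z-\varepsilon$ we find $q(z-1+\varepsilon)/q(z+\varepsilon)<0$ for small $\varepsilon>0$.
\end{proof}

\begin{lem}\label{move}
 Let $3\leq z\leq k$ be an integer, let $\pi=L(\Lambda,k)$ be $z$-positive, and let $D(z)>0$. Let $\Lambda^-$ arise from $\Lambda$ on replacing one coordinate $\pm z$ by $z-2$. Then $L(\Lambda^-,k)$ is $(z-2)$-positive.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{move}]
 Consider the submodules
 \begin{equation*}
  \pi_1=\ker(\Omega+z)\subset\pi\otimes V\:,\qquad\pi_2=\ker(\Omega+z-1)\subset\pi_1\otimes V\:,
 \end{equation*}
 each with the negative of the product form. If $\max|\tau_i-k|\leq z-1$, then $\tau_m+z>k>\tau_1-z$. So $\pi_1$ is $(z-1)$-positive by Lemma~\ref{definite}. In the same way $\pi_2$ is $(z-2)$-positive.
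 By Kostant's theorem (\cite[Theorem 7.133]{kv}), tensoring with $V$ changes infinitesimal characters by some $\pm e_j$. By (\ref{casimir}) the corresponding eigenvalue of $\Omega$ is $\pm\Lambda_j$. So all constituents of $\pi_2$ have infinitesimal character $\Lambda^-$.

 We show that $\chi_k$ occurs in $\pi_2$. By Lemma~\ref{levelone} we have $\pi_1\neq0$. So the map $\pi_1\otimes V\to\pi$ given by the symplectic form of $V$ is nonzero, hence onto. By (\ref{casimir}), $\lambda=z-1$ is therefore an eigenvalue of $\Omega$ on $(\pi_1\otimes V)_{\chi_k}$.
 There $\Omega_\kk=\pm k$ on the $V_\pm$-part. So an eigenvector $w$ satisfies $\Omega_\pp w_-=(\lambda-k)w_+$ and $\Omega_\pp w_+=(\lambda+k)w_-$. Then $(k-\lambda)w_++(k+\lambda)w_-$ is nonzero and has eigenvalue $-\lambda$. It belongs to $\pi_2$.

 Choose a $\zz$-eigenvector $v_2\in\pi_2$ of type $\chi_k$. By (F1) the module generated by $v_2$ contains $\chi_k$ once. So each proper submodule is orthogonal to $v_2$ and lies in the radical of the form. The quotient by the radical is thus $L(\Lambda^-,k)$, and it is $(z-2)$-positive.
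\end{proof}

\begin{lem}\label{interlace}
 Let $L(\Lambda,k)$ be unitary, and let $2\leq z_1<z_2\leq k$ be integers of equal parity. Assume $D(z_2)>0$, and $D(z)=0$ for all $z$ of this parity strictly between them. Then $D(z_1)\leq0$. If $D(z_1)=0$, then $q$ has an even number of zeros in $(z_1-1,z_1]$.
\end{lem}
\begin{proof}[Proof of Lemma~\ref{interlace}]
 Apply Lemma~\ref{move} for $z=z_2,z_2-2,\dots,z_1+2$ in turn. Each step raises $D(z-2)$ by one, so the next step is allowed. We arrive at a $2$-positive module for which $D(z_1)$ and the number of zeros in $(z_1-1,z_1]$ have both grown by one. Now use Lemma~\ref{levelone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
 Assume $N_u(\Lambda)\geq\lceil m/2\rceil$. By Lemma~\ref{size} we have $|\re\Lambda_j|\leq\kappa-1$. We use the above lemmas for $k=\kappa$. In the first two steps $m$ is odd.

 {\it Step 1. All zeros of $q$ are simple and integral.}
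 In the sum
 \begin{equation*}
  N_u(\Lambda)-N_{u-1}(\Lambda)\:=\:\sum_{i\geq0}D(u+2i)
 \end{equation*}
 each term is at most one by Lemma~\ref{levelone}. Between two positive terms there is a negative one by Lemma~\ref{interlace}. So the sum is at most one.
 As $u-1>0$, we also have $N_u(\Lambda)+N_{u-1}(\Lambda)\leq m$. Hence $N_u(\Lambda)=\frac{m+1}2$ and $N_{u-1}(\Lambda)=\frac{m-1}2$. So up to sign all $\Lambda_j$ are positive integers, and $M(0)=0$.
 If $z\geq1$ and $M(z-1)\leq1$, Lemma~\ref{levelone} gives $M(z)\leq2$ and excludes $M(z)=2$. By induction all zeros are simple.

 {\it Step 2. The position of the zeros.}
 Let $z_1<z_2$ be successive zeros in $u+2\ZZ_{\geq0}$. Suppose no zero lies between them. Then $D(z_2)=1$ and $D(z_1)\geq0$, and $(z_1-1,z_1]$ contains exactly one zero. This contradicts Lemma~\ref{interlace}.
 So the $\frac{m-1}2$ gaps contain all the remaining positive zeros. Hence $q$ has $m$ different integral zeros in $[u,\kappa-1]$, that is $\Lambda=\Lambda^\kappa$.

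 {\it Step 3. Even genus.}
 For even $m$ the module $L((\kappa,\Lambda),\kappa+1)$ of genus $m+1$ is unitary by (F3), and $u$ is unchanged. As $\kappa\in u+2\ZZ_{\geq0}$, we have $N_u((\kappa,\Lambda))\geq\frac m2+1$. By the odd case $(\kappa,\Lambda)=(\kappa,\kappa-1,\dots,u)$.
\end{proof}

For the Poincar\'e series we also need to know the coordinates of large real part.

\begin{prop}\label{structure}
 Let $2u\geq m-1$, and let $L(\Lambda,\kappa)$ be unitary. Then $\Lambda=(a_1,\dots,a_p,\Lambda^\circ)$ for some $0\leq p<m$ and integers $\kappa>a_1>\dots>a_p>u$ with $a_j\equiv\kappa-j\pmod 2$.
 In genus $n=m-p$ the module $L(\Lambda^\circ,l)$ is unitary for some $l\equiv n+u\pmod2$ with $\max(l-1,n-l)\leq u$.
\end{prop}
\begin{proof}[Proof of Proposition~\ref{structure}]
 We keep $u$ fixed, allow $p=m$, and prove the claim with $\kappa$ replaced by any $k\geq m-u$ such that $k\equiv m+u\pmod 2$. We use induction on $m$ and $k$.
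 If $k-1\leq u$, take $p=0$ and $l=k$. Otherwise $k-2\geq u\geq m-u-1$, so $k-2\geq m-u$ by parity. If $q(k-1)\neq0$, pass to $k-2$ by (F2).
 Now let $q(k-1)=0$. As $k-1>u\geq m-k$, Lemma~\ref{size} shows that $R_-$ has no pole and $q(\zeta+1)$ has no zero in $\re\zeta\geq k-1$. By Lemma~\ref{resolvent} the only zero of $q$ there is a simple one at $a_1=k-1$. By (F3) the other coordinates belong to a unitary module of genus $m-1$ and weight $k-1$, to which the induction hypothesis applies.
 Finally, for $k=\kappa$ only $m-1$ integers lie between $u$ and $\kappa$, so $p<m$.
\end{proof}

\section{Poincar\'e series for small weight}
Let $P_s=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\phi_s|_\kappa\gamma$. It differs from $p_T(\cdot,s)$ by a factor which is holomorphic and nonzero on $\re s\geq0$.
For large $r$ the sum $\sum_{\gamma\in\Gamma}\|\gamma g\|^{-r}$ is bounded on $G$, by comparison with $\int_G\|h\|^{-r}dh$. So for large $\re s$ the lift of $P_s$ has a bounded majorant, and $P_s\in L^2_\kappa(\Gamma\backslash\HH)$ is holomorphic in $s$. Unfolding gives
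\begin{equation}\label{unfold}
 \langle F,P_{\bar s}\rangle\:=\:c\cdot a_F(T,s)
\end{equation}
for all $F\in L^2_\kappa(\Gamma\backslash\HH)$, with $c>0$ independent of $F$ and $s$.
We decompose $L^2(\Gamma\backslash G)$ into a direct integral of irreducible representations. By (F1) this decomposes $L^2_\kappa(\Gamma\backslash\HH)$ over the set $\Sigma$ of those $\Lambda$ for which $L(\Lambda,\kappa)$ is unitary. Bounded Borel functions on $\Sigma$ act as bounded operators.

\begin{prop}\label{continuation}
 Let $2\kappa\geq3m-1$. Then $P_s$ extends holomorphically to $\re s>0$ and has an $L^2$-limit $P_0$ for $s\downarrow0$. The spectral measure of $P_0$ is carried by the $\Lambda\in\Sigma$ with $N_u(\Lambda)=\lceil m/2\rceil$.
\end{prop}
\begin{proof}[Proof of Proposition~\ref{continuation}]
 Choose an integer $r\geq m$ such that the halfplane $\re s\geq r$ lies within the domain just considered, and put
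 \begin{equation*}
  \mu_s(\Lambda)\:=\:\frac{\beta(s,\Lambda)}{\beta(s+r,\Lambda)}\:=\:\prod_{i=0}^{r-1}\frac{q_{\Lambda^\kappa}(u+2s+2i)}{q_\Lambda(u+2s+2i)}\:.
 \end{equation*}
 By Lemma~\ref{size}, $\re\Lambda$ is bounded on $\Sigma$. So for large real $s$, Lemma~\ref{berezin}(a) applied to matrix coefficients shows that $B_s$ acts as the function $\beta(s,\cdot)$, which has no zeros on $\Sigma$. Lemma~\ref{berezin}(b) gives $B_{s+r}P_s=B_sP_{s+r}$. Hence
 \begin{equation}\label{shift}
  P_s\:=\:\mu_s\,P_{s+r}\:.
 \end{equation}

 {\it Step 1. Holomorphic continuation.}
 The hypothesis means $2u\geq m-1$. Write $\Lambda\in\Sigma$ as in Proposition~\ref{structure}, and let $q^\circ=q_{\Lambda^\circ}$. Then $q_{\Lambda^\kappa}/q_\Lambda=f/q^\circ$, where $f=q_{\Lambda^\kappa}/\prod_j(\zeta^2-a_j^2)$ is one of finitely many polynomials. By Lemma~\ref{size},
 \begin{equation}\label{lower}
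  |q^\circ(\zeta)|\:\geq\:(\re\zeta-u)^{2n}\qquad\textrm{for }\re\zeta>u\:.
 \end{equation}
 So $\mu_s(\Lambda)$ is holomorphic on $\re s>0$ and locally bounded there, uniformly in $\Lambda$. Thus (\ref{shift}) gives the continuation.

 {\it Step 2. A uniform bound for $0<s\leq1$.}
 We have $a_j\equiv u$ exactly if $j\equiv m\pmod2$. So $\prod_if(u+2s+2i)$ vanishes at $s=0$ to the order
 \begin{equation*}
  \#\{j\mid p<j\leq m,\ j\equiv m\bmod2\}\:=\:\lceil n/2\rceil\:.
 \end{equation*}
 By (\ref{lower}) it remains to show $1/q^\circ(\zeta)=O(s^{-\lceil n/2\rceil})$ for $\zeta=u+2s$, uniformly in $\Lambda$.
 For $n=1$ one of the numbers $|\zeta\pm\Lambda^\circ|$ is at least $1$ and the other is at least $2s$. For $n\geq2$ we use (\ref{lower}) and Lemmas~\ref{resolvent} and~\ref{size} to get
 \begin{equation*}
  \frac1{|q^\circ(\zeta)|}\:\leq\:\Bigl|\frac{q^\circ(\zeta+1)}{q^\circ(\zeta)}\Bigr|\:\leq\:1+\frac{n(2\zeta+1)}{2s\,(\zeta+1-l)}\:.
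 \end{equation*}
 As $l\leq u+1$, this is $O(s^{-2})$, which suffices for $n\geq3$. For $n=2$ parity gives $l\leq u$, so it is $O(s^{-1})$.

 {\it Step 3. The limit.}
 By Step 2 the rational function $s\mapsto\mu_s(\Lambda)$ is regular at $0$, and $P_s\to\mu_0P_r$ by dominated convergence. By (\ref{order}) we have $\mu_0(\Lambda)=0$ unless $N_u(\Lambda)=\lceil m/2\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poincare}(b)]
 We test against the Siegel Eisenstein series
 \begin{equation*}
  E(Z,\nu)\:=\:\sum_{(C,D)}\det(CZ+D)^{-\kappa}\Bigl(\frac{\det Y}{|\det(CZ+D)|^2}\Bigr)^{(\nu+d-\kappa)/2}\:.
 \end{equation*}
 The sum runs over the classes of coprime symmetric pairs $(C,D)\equiv(E_m,0)\bmod N$. Its infinitesimal character $\Lambda(\nu)$ has the coordinates $\nu-d+j$.
 By Langlands~\cite{langlands} it is meromorphic in $\nu$ and regular on $i\RR$, and its growth is moderate locally uniformly in $\nu$. For $\psi\in C_c^\infty(0,\infty)$ the wave packet $F_\psi=\int\psi(t)E(\cdot,it)\,dt$ is square integrable with $\|F_\psi\|\ll\|\psi\|_2$.

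 By Proposition~\ref{gammaformula} the function $c(\nu)=c_{E(\cdot,\nu)}(T)$ is meromorphic. We check that it is not identically zero. All $C$ are invertible. So for large real $\nu$ the $T$-th Fourier coefficient of $E$ is the product of a Dirichlet series in $|\det C|$ and a Fourier transform as in (\ref{fourier}). The latter is a nonzero multiple of a positive function of $Y$. The pairs with $|\det C|=1$ form a single $\Gamma_\infty$-orbit, so the Dirichlet series has a nonzero first term. Hence $c(\nu)\neq0$ for large real $\nu$.

 Choose a compact interval $J\subset(0,\infty)$ on which $c(it)\neq0$, and an inner point $t_0$. Define $s_0$ by $u+2s_0=\frac{m-1}2+it_0$. The hypothesis means $\re s_0>0$.
 Suppose $P_s$ extends to $\re s>0$. The identity
 \begin{equation*}
  \langle F_\psi,P_{\bar s}\rangle\:=\:c\int\psi(t)\,c(it)\,\beta(s,\Lambda(it))\,dt
 \end{equation*}
 holds for large $\re s$, hence for $\re s>\re s_0$. So $\int_J|\beta(s,\Lambda(it))|^2dt$ stays bounded for $s=s_0+\varepsilon$, $\varepsilon\downarrow0$.
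 But $\beta(s,\Lambda(it))$ contains the factor $\Gamma(s-s_0-\frac i2(t-t_0))$, and the other factors have no zeros near $(s_0,t_0)$, since $s_0$ is not real. So the integral is $\gg\varepsilon^{-1}$, a contradiction.

 A power series in a Hilbert space which converges weakly on an open disc converges there in norm. The halfplane $\re s>0$ is a union of discs with centers of large real part. So by (\ref{unfold}) some $a_F(T,s)$ does not extend either.
\end{proof}

\section{Holomorphic and phantom projection}
We use Weissauer's criterion~\cite{weissauer} in the following form. Square integrable holomorphic forms of scalar weight $\kappa>m$ are cuspforms. A holomorphic modular form of weight $(k_1,\dots,k_m)$, with exactly $r$ of the $k_j$ equal to $k_m$, is square integrable if $2k_m\leq2m-r$.

\subsection{Sturm's operator for weight at least $m+2$}
The module $L(\Lambda^\kappa,\kappa)$ is the holomorphic discrete series with lowest $K$-type $\chi_\kappa$. So the part of $L^2_\kappa(\Gamma\backslash\HH)$ over the point $\Lambda^\kappa\in\Sigma$ is $[\Gamma,\kappa]_0$. On this space $a_F(T,s)$ is the $T$-th Fourier coefficient for all $s$.

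\begin{proof}[Proof of Theorem~\ref{main}]
 The form $F$ is a finite sum of square integrable eigenforms, so we may assume that it has an infinitesimal character $\Lambda\in\Sigma$. If $\Lambda=\Lambda^\kappa$, then $S(F)=F=\pr(F)$. Otherwise $\pr(F)=0$. By Theorem~\ref{count} and (\ref{order}) the factor $\beta(s,\Lambda)$ then vanishes at $s=0$, so $S(F)=0$ by Proposition~\ref{gammaformula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{poincare}(a)]
 The first statement is Proposition~\ref{continuation}. For $\kappa\geq m+2$, Theorem~\ref{count} shows that $P_0$ lies over $\Lambda^\kappa$, so $P_0\in[\Gamma,\kappa]_0$. By (\ref{unfold}) the $T$-th coefficient of $S(F)$ is $c^{-1}\langle F,P_0\rangle=c^{-1}\langle\pr(F),P_0\rangle$. This is the $T$-th coefficient of $\pr(F)$.
\end{proof}

\subsection{Sturm's operator for weight $m+1$}
Now $u=1$. If $F$ lies in the module generated by a holomorphic modular form, then $A(T,Y)e^{2\pi\trace(TY)}$ is a polynomial in $Y^{-1}$. Let $b_F(T)$ be its constant term.

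\begin{prop}\label{criterion}
 Let $F$ be an eigenform of weight $m+1$ with infinitesimal character $\Lambda$.
 \begin{enumerate}
  \item[(a)] Let $c_F(T)\neq0$. Then $a_F(T,s)$ has a zero, a nonzero value, or a pole at $s=0$, according as the number of odd integers among the $\Lambda_j$ is less than, equal to, or greater than $\lceil m/2\rceil$.
  \item[(b)] If $F$ lies in the module generated by a holomorphic modular form of any weight $(k_1,\dots,k_m)$, then
  \begin{equation*}
   S(F)\:=\:\epsilon\sum_{T>0}b_F(T)e(TZ)\:,\qquad\epsilon=\prod_{j=1}^m(-1)^{\lfloor|k_j-j|/2\rfloor+\lfloor j/2\rfloor}\:.
  \end{equation*}
 \end{enumerate}
\end{prop}
For $F=\Delta_+^{[m]}(h)$ part (b) is the main formula of~\cite{scalar}. It also shows that $(\Delta_+^{[m]})^r(h)$ gives a phantom term for each $r\geq1$ and each nonzero $h\in[\Gamma,m+1-2r]_0$, since $b_F(T)$ is then $\det(-4\pi T)^r$ times the $T$-th coefficient of $h$.

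\begin{proof}[Proof of Proposition~\ref{criterion}]
 Part (a) is Proposition~\ref{gammaformula} together with (\ref{order}).
 In (b), $a_F(T,s)$ is the mean of the above polynomial for the probability measure proportional to $e^{-4\pi\trace(TY)}\det(Y)^{\kappa+s-d}d^\times Y$. The moments of $Y^{-1}$ of positive order tend to zero for $s\to\infty$. So $c_F(T)=b_F(T)$.

 The $K$-types of $\mathfrak U(\pp_+)$ have even highest weights (\cite[Lemma 5.1]{phantom}). So $F\neq0$ implies $k_j\equiv m+1\pmod2$ for all $j$, and exactly $\lceil m/2\rceil$ of the $\Lambda_j=k_j-j$ are odd.
 For an integer $a\geq0$ and $s\to0$, the product $\Gamma(s+\frac{1+a}2)\Gamma(s+\frac{1-a}2)$ is asymptotic to $(-1)^{\lfloor a/2\rfloor}\pi$ if $a$ is even, and to $(-1)^{\lfloor a/2\rfloor}s^{-1}$ if $a$ is odd. Hence $\beta(0,\Lambda)=\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{phantoms}(a)]
 Let $A$ be a complex $(2m-2,m-2)$-matrix of rank $m-2$ with $A'A=0$. For a $(2m-2,m)$-matrix $U$ let $\omega(U)\in\bigwedge^{m-2}\CC^m$ be the exterior product of the columns of $U'A$. As $A'A=0$, the polynomial $\omega\otimes\omega$ is pluriharmonic.
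 Choose an integral $U_0$ with $\det(A,U_0)\neq0$, and put $T=U_0'U_0>0$. Choose $N$ so large that no other $U\equiv U_0\bmod N$ satisfies $U'U=T$. The theta series
 \begin{equation*}
  g(Z)\:=\:\sum_{U\equiv U_0\bmod N}\omega(U)\otimes\omega(U)\:e(U'UZ)
 \end{equation*}
 is a holomorphic modular form of weight $(m+1,\dots,m+1,m-1,m-1)$ for a congruence group $\Gamma$ (see~\cite{freitag}). It is square integrable by Weissauer's criterion with $r=2$.

 Let $F=\Delta_+^{[2]}(g)_{\rm sc}$, a square integrable eigenform of weight $m+1$. Up to a nonzero factor, $\Delta_+^{[2]}$ is $\partial_Z^{[2]}$ plus terms containing $Y^{-1}$. So $b_F(T)$ is a nonzero multiple of the invariant pairing of $\omega(U_0)\otimes\omega(U_0)$ with the matrix $T^{[2]}$ of minors of size two. By the formulas of Jacobi and Cauchy--Binet this pairing is
 \begin{equation*}
  \det(T)\det(A'U_0T^{-1}U_0'A)\:=\:(-1)^m\det\begin{pmatrix}0&A'U_0\\U_0'A&T\end{pmatrix}\:=\:(-1)^m\det(A,U_0)^2\:.
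 \end{equation*}
 So $S(F)\neq0$ by Proposition~\ref{criterion}(b). The infinitesimal character of $F$ is $(m,m-1,\dots,3,0,-1)$. For $m\geq3$ it differs from those of the holomorphic forms of the weights $m+1$ and $m-1$, which gives the orthogonality.
\end{proof}

\subsection{Poincar\'e series in genus three}
\begin{proof}[Proof of Theorem~\ref{phantoms}(b)]
 Here $m=3$ and $\kappa=4$, so Proposition~\ref{continuation} applies. We determine the $\Lambda\in\Sigma$ with $N_1(\Lambda)=2$. In the notation of Proposition~\ref{structure} this condition says that $q_{\Lambda^\circ}$ has order $\lceil n/2\rceil$ at $1$.

 For $n=1$ we get $\Lambda=(3,2,1)$. For $n=2$ we have $a_1=3$ and $l=1$, and for $n=3$ we have $l=2$. In both these cases the function $R_-$ of $L(\Lambda^\circ,l)$ has a pole at $\sigma=1$. By Lemma~\ref{size}(b) its vector of type $\chi_l$ is annihilated by $\pp_-$, so $\Lambda^\circ=(l-1,\dots,l-n)$. Thus the possible parameters are
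 \begin{equation*}
  (3,2,1)\:,\qquad(1,0,-1)\:,\qquad(3,0,-1)\:.
 \end{equation*}
 The first belongs to $[\Gamma,4]_0$. For the second, $L(\Lambda,4)\cong L(\Lambda,2)$ by (F2), and this is the holomorphic module of weight $(2,2,2)$. For the third, $L(\Lambda,4)$ is by (F1) the holomorphic module of weight $(4,2,2)$ generated by the above theta series $g$.
 In these two modules the type $\chi_4$ is reached from the lowest $K$-type by $\Delta_+^{[3]}$ and by $\Delta_+^{[2]}$, respectively. This gives the decomposition of $p_T$.
 For $\Gamma$, $T$ and $F$ as in the proof of part (a), formula (\ref{unfold}) gives $\langle F,p_T\rangle\neq0$. So the last term is nonzero.
\end{proof}

\end{document}
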